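\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\qed}{\hfill$\Box$\par\addvspace{3mm}}

\begin{document}

\title{Cyclotomic Poincar\'{e} series of toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a normal toric singularity of any dimension is a complete intersection if and only if
its multigraded Poincar\'{e} series is a finite product of factors $(1-t^m)^{\pm 1}$. Normality can be
weakened to smoothness in codimension one. If such a singularity is not a complete intersection, then
its Poincar\'{e} series with respect to a general good $\CC^\ast$-action has a zero inside the unit
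circle. In particular, it is neither the zeta function of a monodromy operator nor the Saito dual of one.
\end{abstract}

\section*{Introduction}

S.~M.~Gusein-Zade, F.~Delgado, and A.~Campillo \cite{GDC} identified the Poincar\'{e} series of a plane
branch with its monodromy zeta function. W.~Ebeling \cite{Eb} found that the Poincar\'{e} series and the
monodromy of a quasihomogeneous surface singularity in $\CC^3$ are related by K.~Saito's duality, and
Ebeling and Gusein-Zade \cite{EG} extended this to quasihomogeneous complete intersections.

The eigenvalues of a monodromy operator are roots of unity. A relation of this kind is therefore
possible only if the Poincar\'{e} series is {\em cyclotomic}, that is, a finite product of factors
$(1-t^m)^{\pm1}$. Graded complete intersections have this property, and one would like to know which other
singularities have it. In this paper we answer the question for normal toric singularities: there are no others.

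Whether the Poincar\'{e} series detects complete intersections was asked by R.~Stanley
\cite[p.~64]{St78}. For one grading the answer is negative, even for normal toric rings
\cite[Example~3.9]{St78}. A.~Borz\`{\i} and A.~D'Al\`{\i} \cite{BD} gave a positive answer for Koszul
algebras, where the exponents of the product are, up to sign, the deviations of the algebra. For monomial
curves a positive answer is conjectured by E.-A.~Ciolan, P.~A.~Garc\'{\i}a-S\'{a}nchez, and P.~Moree
\cite{CGM}. Their conjecture was recently proved in embedding dimension four by N.~Niederdrenk
\cite{Ni} and Y.~Xing \cite{Xi}. The Poincar\'{e} series of toric varieties in several variables were
studied by A.~Lemahieu \cite{Le}. In physics, the finiteness of the product is the usual test for a
Calabi--Yau cone to be a complete intersection (termination of the plethystic logarithm, see \cite{BFHH}).

Our results are as follows. Let $X$ be an affine toric variety with a fixed point which is nonsingular
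in codimension one. If its multigraded Poincar\'{e} series is cyclotomic, then $X$ is a normal complete
intersection (Theorem~\ref{main}). One sufficiently general $\CC^\ast$-action is already enough to decide
this (Theorem~\ref{weights}). Complete intersections can also be recognized by the absence of zeros of the
Poincar\'{e} series, or by the growth of the M\"{o}bius function of the semigroup (Theorem~\ref{zeros}).
For curves, removing the hypothesis in codimension one is exactly the conjecture of \cite{CGM}. We do not
settle that conjecture.

The difficulty is that the exponents of the product are only Euler characteristics, so that an equation
of $X$ may be cancelled by a syzygy of the same degree. We argue by induction on the dimension, localizing
along a one-dimensional orbit. A counting argument selects an orbit for which no such cancellation can
affect the lifting of the local equations.

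\section{Main results} \label{results}

Let $\Lambda$ be a lattice of rank $r$. Let $M\subset\Lambda$ be a finitely generated submonoid which
generates $\Lambda$ and satisfies $M\cap(-M)=\{0\}$. Put $A=\CC[M]$ and $X={\rm Spec}\,A$, and let
$C\subset\Lambda\otimes\RR$ be the cone spanned by $M$. The variety $X$ is normal if and only if
$M=C\cap\Lambda$; we then call $M$ normal. We write $m\le n$ if $n-m\in M$.

Let $\cG$ be the minimal set of generators of $M$. Then $A=S/I$, where $S=\CC[x_a \,|\, a\in\cG]$ is graded
by $\deg x_a=a$. The variety $X$ is a {\em complete intersection} if $I$ is generated by $|\cG|-r$ elements.

The {\em Poincar\'{e} series} of $X$ is the rational function
\begin{equation} \label{exp}
p_M(t)=\sum_{m\in M}t^m=\prod_{0\ne m\in M}(1-t^m)^{-e(m)}.
\end{equation}
The integers $e(m)$ are uniquely determined. Indeed, in any product of this form the coefficient of $t^m$
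is $e(m)$ plus an expression in the $e(n)$ with $n<m$. We call $p_M$, and also $M$, {\em cyclotomic} if only
finitely many $e(m)$ are different from zero.

One has $e(a)=1$ for $a\in\cG$. Put $\rho(m)=0$ for $m\in\cG$ and $\rho(m)=-e(m)$ otherwise, with the
convention $e(0)=0$. Then
\begin{equation} \label{rho}
p_M(t)=\frac{\prod_{m\ne0}(1-t^m)^{\rho(m)}}{\prod_{a\in\cG}(1-t^a)}.
\end{equation}
If $X$ is a complete intersection, then $\rho(m)$ is the number of equations of degree $m$, and so $p_M$ is
cyclotomic. Our main result is the converse.

\begin{theorem} \label{main}
Let $X$ be nonsingular in codimension one. If $p_M$ is cyclotomic, then $X$ is normal and a complete
intersection.
\end{theorem}

The normal case is proved in Sections~\ref{local} and~\ref{top}, and normality is deduced in
Section~\ref{general}. The normal toric complete intersections were classified by H.~Nakajima \cite{Na}.
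By Theorem~\ref{main}, his list is also the list of all normal toric singularities with a cyclotomic
Poincar\'{e} series.

A {\em weight} is a linear form $\xi:\Lambda\to\ZZ$ which is positive on $M\setminus\{0\}$. It defines a
good $\CC^\ast$-action on $X$ with Poincar\'{e} series
$$p_\xi(s)=\sum_{m\in M}s^{\xi(m)}.$$
Let $\phi_\xi(s)$ be the numerator of $p_\xi(s)$ in lowest terms, with $\phi_\xi(0)=1$. For a normal
surface it agrees with the polynomial $\phi_A$ of \cite{Eb} up to cyclotomic factors. Its Saito dual is
defined only if all its zeros are roots of unity.

\begin{theorem} \label{weights}
Let $X$ be nonsingular in codimension one and not a complete intersection. Then there is a finite set
$V\subset\Lambda\setminus\{0\}$ with the following property. For every weight $\xi$ which vanishes at no
element of $V$, the polynomial $\phi_\xi(s)$ has a zero of absolute value less than $1$.
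\end{theorem}

Exceptional weights do occur, see Example~2.

The {\em M\"{o}bius function} $\mu_M$ of $M$ is defined by $1/p_M(t)=\sum_m\mu_M(m)t^m$. Equivalently,
$\mu_M(m)=\sum_i(-1)^i\dim{\rm Tor}_i^A(\CC,\CC)_m$. By a theorem of T.~H.~Gulliksen \cite{Gu}, complete
intersections are characterized by polynomial growth of the Betti numbers of the residue field. For toric
singularities, the alternating sums of these numbers suffice.

\begin{theorem} \label{zeros}
Let $X$ be nonsingular in codimension one. Then the following conditions are equivalent:

{\rm (a)} $X$ is a complete intersection.

{\rm (b)} $|\mu_M(m)|$ is bounded by a polynomial in $m$.

{\rm (c)} $p_M$ has no zero in the domain
$\{t\in{\rm Hom}(\Lambda,\CC^\ast) \,|\, |t^a|<1 \mbox{ for } a\in\cG\}$.

{\rm (d)} For every weight $\xi$, all zeros of $\phi_\xi(s)$ are roots of unity.
\end{theorem}

Theorems~\ref{weights} and~\ref{zeros} are derived from Theorem~\ref{main} in Section~\ref{general}.

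\section{Poincar\'{e} series and localization} \label{local}

Throughout this section and the next one, $M$ is normal and cyclotomic. The primitive vectors on the
extremal rays of $C$ belong to $\cG$. We call them the {\em extremal generators}. For a face $G$ of $C$ we
denote by $M/G$ the image of $M$ in $\Lambda/(\Lambda\cap\RR G)$, and by $\bar m$ the image of $m$. The
semigroup $M/G$ is again normal and has no units other than $0$. If $G$ is the ray through an extremal
generator $u$, we write $M/u$.

\begin{proposition} \label{faces}
{\rm (a)} Let $v\in M$ be primitive. If $v$ is extremal, then $e(v)=1$ and $e(kv)=0$ for $k\ge2$.
If $v$ is not extremal, then $\sum_k e(kv)\le0$, and the last nonzero term of the sequence
$e(v),e(2v),\ldots$, if there is one, is negative.

{\rm (b)} For every face $G$ of $C$ one has
$$\sum_{m\in G}e(m)=\dim G,\qquad p_{M/G}(t)=\prod_{m\notin G}(1-t^{\bar m})^{-e(m)}.$$
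In particular, $M/G$ is cyclotomic.
\end{proposition}

\noindent{\em Proof.} (a) A sum of elements of $M$ lies in a face only if all summands do. So the factors
of (\ref{exp}) on an extremal ray multiply to $1/(1-t^v)$. This is the first assertion.

The algebra $A$ is finite over the subalgebra generated by the extremal generators $w$. Hence
$p_M(t)\prod_w(1-t^w)$ is a Laurent polynomial. Binomials $1-t^m$ belonging to different rays of $C$ are
coprime in $\QQ[\Lambda]$. If $v$ is not extremal, it follows that $\prod_k(1-s^k)^{-e(kv)}$ is a
polynomial in $s$. Its order at $s=1$ is $-\sum_ke(kv)$. If $k$ is maximal with $e(kv)\ne0$, its order at a
primitive $k$-th root of unity is $-e(kv)$.

(b) Let $u\in G$ be an extremal generator. Each fibre of $M\to M/u$ has the form $n_0+\NN u$. Therefore
$(1-t^u)p_M(t)$ is the sum of the $t^{n_0}$, and the substitution $t^m\mapsto t^{\bar m}$ turns it into
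$p_{M/u}(t)$. Together with (a) this proves (b) for a ray. The general case follows by induction, passing to
the image of $G$ in the cone of $M/u$. \qed

For the rest of this section we fix an extremal generator $u$ and assume that $\CC[M/u]$ is a complete
intersection. We regard an element $\nu\in M/u$ as a {\em class} $n_0+\NN u\subset M$. The classes are
partially ordered by divisibility in $M/u$.

Consider the monomials in the variables $x_a$, $a\ne u$, whose degree lies in $\nu$. Join two of them if
they have a variable in common, and let $Z_0,\ldots,Z_\sigma$ be the connected components of this graph.
Choose a monomial $w_i\in Z_i$ whose degree $n_i=n_0+k_iu$ is as small as possible. We number the components
so that $k_0=0$. This gives $\sigma$ binomials
$$w_i-x_u^{k_i}w_0\in I,\qquad i=1,\ldots,\sigma,$$
of degrees $n_1,\ldots,n_\sigma$. Let $\cF$ be the set of all these binomials, for all $\nu$, and let $b(m)$
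be the number of those of degree $m$. For $f=x^\alpha-x^\beta\in\cF$ put $v(f)=\alpha-\beta$. This is an
element of the lattice $L=\ker(\ZZ^{\cG}\to\Lambda)$.

The next proposition rests on the standard description of the minimal equations of a semigroup ring by such
graphs (cf.\ \cite{BH}).

\begin{proposition} \label{lift}
{\rm (a)} The vectors $v(f)$, $f\in\cF$, form a basis of $L$.

{\rm (b)} For every class $\nu$ one has $\sum_{m\in\nu}\rho(m)=\sum_{m\in\nu}b(m)$.

{\rm (c)} Let $x^\alpha,x^\beta\in S$ have the same degree $m\in\nu$. Then $\alpha-\beta$ is an integral
combination of those $v(f)$ for which either the class of $\deg f$ is smaller than $\nu$, or $\deg f\in\nu$
and $\deg f\le m$. If the two monomials lie in the same component after setting $x_u=1$, then only the
former are needed.

{\rm (d)} Let $\cF_0\subset\cF$ consist of binomials in which $x_u$ does not occur. Then $\cF_0$ is a regular
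sequence. The ideal generated by $\cF_0$ contains $x^\alpha-x^\beta$ whenever $\alpha-\beta$ is an integral
combination of the $v(f)$, $f\in\cF_0$.
\end{proposition}

\noindent{\em Proof.} Write $\CC[M/u]=S'/I'$ with $S'=\CC[x_a \,|\, a\ne u]$, and let $\mathfrak m$ be the
ideal of the variables. In degree $\nu$, the ideal $I'$ is spanned by all differences of monomials, and
$\mathfrak mI'$ by the differences of monomials with a common variable. Hence the binomials $w_i-w_0$ form a
minimal system of generators of $I'$. By assumption they are a regular sequence of length $|\cG|-r$. Their
exponent vectors generate the lattice of relations of $M/u$. Forgetting the $u$-coordinate identifies $L$
with this lattice, and (a) follows. Moreover,
$$p_{M/u}(t)=\frac{\prod_m(1-t^{\bar m})^{b(m)}}{\prod_{a\ne u}(1-t^{\bar a})}.$$
Comparing with Proposition~\ref{faces}(b) we get (b).

The difference of two monomials in the same component lies in the ideal generated by the binomials of
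smaller classes. If a monomial of degree $m$ belongs to $Z_i$ after setting $x_u=1$, then $n_i\le m$. These
two remarks give (c).

A positively graded ring is a domain if its quotient by a homogeneous nonzerodivisor of positive degree is
a domain. Since $I'$ is prime, every subset of our regular sequence is therefore a regular sequence which
generates a prime ideal. Thus $S/(\cF_0)$ is a domain. The variables are nonzero in it, and (d) follows by
computing in its field of fractions. \qed

\begin{proposition} \label{bezout}
If $\rho(m)=b(m)$ for all $m$, then $X$ is a complete intersection.
\end{proposition}

\noindent{\em Proof.} Choose a weight $\xi$ and substitute $x_a=y_a^{\xi(a)}$. Each $f\in\cF$ becomes a form
$\tilde f$ of degree $d_f=\xi(\deg f)$. The substitution is finite and flat, and it is \'{e}tale over the
torus. So the preimage $\tilde X$ of $X$ is generically reduced, and all its components have dimension $r$ and
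meet the torus. By (\ref{rho}), its Hilbert series is $\prod_f(1-s^{d_f})/(1-s)^{|\cG|}$. Hence the degrees
of its components add up to $\prod_fd_f$.

By Proposition~\ref{lift}(a), the zero set of the $\tilde f$ coincides with $\tilde X$ in the torus. So every
component of $\tilde X$ is an irreducible component of this zero set. By B\'{e}zout's inequality
\cite[Example~12.3.1]{Fu}, the sum of the degrees of all irreducible components of the zero set, whatever
their dimension, is at most $\prod_fd_f$. Thus there are no further components, and $\cF$ is a regular
sequence. Now $S/(\cF)$ has the same Poincar\'{e} series as its quotient $A$, and so $I=(\cF)$. \qed

\section{The relations of maximal height} \label{top}

We now prove Theorem~\ref{main} for normal $M$. Let $r\ge2$.

Fix a facet $F$ of $C$. Let $\lambda$ be the primitive linear form on $\Lambda$ which vanishes on $F$ and is
nonnegative on $C$. We call $\lambda(m)$ the {\em height} of $m$. Since $M/F\cong\NN$,
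Proposition~\ref{faces}(b) gives
\begin{equation} \label{heights}
\sum_{\lambda(m)=1}e(m)=1,\qquad\sum_{\lambda(m)=k}e(m)=0\quad\mbox{for }k\ge2.
\end{equation}
Let $h\ge1$ be the largest height of an element with $e(m)\ne0$. Put
$$U=\{a\in\cG \,|\, \lambda(a)=h\},\qquad D=\{m\in M \,|\, \lambda(m)=h,\ \rho(m)\ne0\}.$$
An element of $U\cup D$ is the last element on its ray with a nonzero exponent. By
Proposition~\ref{faces}(a), the elements of $U$ are extremal and $\rho$ is positive on $D$. For $E\subset D$
write $\rho(E)=\sum_{d\in E}\rho(d)$. By (\ref{heights}),
\begin{equation} \label{count}
\rho(D)=|U|-1\ \mbox{ if }h=1,\qquad \rho(D)=|U|\ \mbox{ if }h\ge2.
\end{equation}
In particular, $U$ is not empty.

Let $\pi:\ZZ^{\cG}\to\ZZ^U$ be the projection, and let $\varepsilon_u$, $u\in U$, be the standard basis of
$\ZZ^U$. For $d\in D$ put
$$N(d)=\{\pi(\alpha) \,|\, \deg x^\alpha=d\}.$$
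Since $d$ has height $h$, this is a nonempty subset of $\{0\}\cup\{\varepsilon_u \,|\, u\in U\}$. It contains
$\varepsilon_u$ if and only if $u\le d$. For $E\subset D$ let $N(E)$ be the union of the $N(d)$, $d\in E$. Let
$Y(E)\subset\QQ^U$ be spanned by the differences of two vectors lying in the same set $N(d)$, $d\in E$.
Define the {\em excess} of $E$ by
$$\delta(E)=\rho(E)-\dim Y(E).$$
This is the deficiency which occurs in R.~Rado's theorem on independent transversals \cite{Ra}.
From now on, $E$ denotes a subset of $D$ which has maximal excess and is minimal with this property.

\begin{proposition} \label{good}
Let $u\in U$ satisfy $\varepsilon_u\notin N(E)$. If $\CC[M/u]$ is a complete intersection, then so is $X$.
\end{proposition}

\noindent{\em Proof.} We use the binomials $\cF$ attached to $u$ in Section~\ref{local}. By
Proposition~\ref{bezout} it is enough to prove that $\rho=b$ on every class $\nu$. By induction we may assume
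this for all smaller classes. In view of Proposition~\ref{lift}(b), we then only have to show that
$$\rho(m)\le b(m)\quad\mbox{for all }m\in\nu\mbox{ with }\rho(m)>0.$$

(a) Let $D'$ be the set of elements of $D$ in classes smaller than $\nu$. Consider the $f\in\cF$ whose degree
lies in a class smaller than $\nu$. By induction, $\deg f$ has height less than $h$ or belongs to $D'$, and each
$d\in D'$ occurs exactly $\rho(d)$ times. Let $\cF_0$ consist of those $f$ for which $\deg f$ has height less
than $h$ or belongs to $E$. Let $\cF_1$ consist of the others, so that $|\cF_1|=\rho(D'\setminus E)$.

For $f\in\cF_0$ one has $u\not\le\deg f$, so $x_u$ does not occur in $f$. Moreover, $\pi(v(f))\in Y(E)$. By
Proposition~\ref{lift}(c), the space $Y(E\cup D')$ is spanned by $Y(E)$ and the vectors $\pi(v(f))$,
$f\in\cF_1$. Since $\delta(E\cup D')\le\delta(E)$, we conclude:
\begin{equation} \label{indep}
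\mbox{the }\pi(v(f)),\ f\in\cF_1,\mbox{ are linearly independent modulo }Y(E).
\end{equation}

(b) Let $m\in D\setminus E$. By Proposition~\ref{lift}(c), the space $Y(E\cup D'\cup\{m\})$ is spanned by
$Y(E\cup D')$ and the vectors $\pi(v(f))$ with $\deg f\in\nu$ and $\deg f\le m$. If $\deg f\ne m$, then
$\deg f=m-u$ has height $0$, and $\pi(v(f))=0$. Hence
$$\dim Y(E\cup D'\cup\{m\})\le\dim Y(E)+\rho(D'\setminus E)+b(m).$$
The maximality of $\delta(E)$ yields $\rho(m)\le b(m)$.

(c) In the remaining case, $m$ has height less than $h$ or belongs to $E$. Then $u\not\le m$. So $m$ is the
least element of $\nu$, and every $n\in M$ with $n<m$ lies in a smaller class.

Let $x^\alpha$ and $x^\beta$ have the same degree $n\le m$. Multiplying both by a monomial of degree $m-n$, we
see that $\pi(\alpha-\beta)\in Y(E)$. Suppose that $n<m$, or that $n=m$ and the two monomials lie in the same
component. By Proposition~\ref{lift}(c), $\alpha-\beta$ is an integral combination of the $v(f)$ with
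$f\in\cF_0\cup\cF_1$. By (\ref{indep}), no element of $\cF_1$ occurs in it. Thus
$x^\alpha-x^\beta\in(\cF_0)$ by Proposition~\ref{lift}(d).

On the other hand, the ideal $(\cF_0)$ is spanned in degree $m$ by differences of monomials with a common
variable. The monomials of degree $m$ meet exactly $b(m)+1$ components. Therefore $S/(\cF_0)$ has dimension
$1$ in every degree $n<m$ of $M$, and dimension $b(m)+1$ in degree $m$. Its Poincar\'{e} series is
$$\frac{\prod_{f\in\cF_0}(1-t^{\deg f})}{\prod_{a\in\cG}(1-t^a)},$$
and the factor $1-t^m$ does not occur in the numerator. Compare this with (\ref{rho}). The two series agree
in all degrees $n<m$, hence so do their exponents. The coefficients of $t^m$ then differ by $\rho(m)$. We
obtain $\rho(m)=b(m)$. \qed

\begin{proposition} \label{exists}
There exists $u\in U$ with $\varepsilon_u\notin N(E)$.
\end{proposition}

\noindent{\em Proof.} Assume that $N(E)$ contains all the $\varepsilon_u$.

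(a) Join $d,d'\in E$ if $N(d)\cap N(d')\ne\emptyset$, and let $K_1,\ldots,K_l$ be the connected components of
$E$. The vectors $0$ and $\varepsilon_u$, $u\in U$, are affinely independent. Hence $Y(E)$ is the direct sum of
the $Y(K_i)$, and $\dim Y(K_i)=|N(K_i)|-1$. By the choice of $E$, every proper subset of $K_i$ has smaller
excess than $K_i$. In particular $\delta(K_i)\ge1$, that is, $\rho(K_i)\ge|N(K_i)|$. With (\ref{count}) we get
$$|U|\ge\rho(D)\ge\rho(E)\ge|N(E)|\ge|U|.$$
So equality holds throughout. This means that
$$h\ge2,\qquad E=D,\qquad 0\notin N(D),\qquad\delta(K_i)=1\ \mbox{ for all }i.$$
The sets $U_i=\{u \,|\, \varepsilon_u\in N(K_i)\}$ form a partition of $U$. Proper subsets of $K_i$ have excess
at most $0$. Thus
\begin{equation} \label{block}
\rho(K_i)=|U_i|,\qquad\rho(K)<|N(K)|\quad\mbox{for }\emptyset\ne K\subsetneq K_i.
\end{equation}

(b) For $J\subset\cG$ let $C_J$ be the cone spanned by $J$. Put $B=\cG\setminus U$. We claim that no element
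of $D$ lies in $C_B$. Suppose that $d\in K_1\cap C_B$, say.

Let $R$ be a facet of $F$, and let $\lambda'$ be the primitive linear form belonging to the other facet of $C$
which contains $R$. We first show that
\begin{equation} \label{ridge}
\sum_{\lambda(m)=h,\ \lambda'(m)\le\lambda'(d)}e(m)=0.
\end{equation}
By (\ref{heights}) for the two facets, the vector $\gamma=\sum_me(m)m$ satisfies
$\lambda(\gamma)=\lambda'(\gamma)=1$. Hence $(\lambda,\lambda')$ identifies $M/R$ with
$\{(i,j)\in\NN^2 \,|\, i\equiv j \bmod \kappa\}$ for some $\kappa\ge1$. This is the semigroup of the Kleinian
singularity $A_{\kappa-1}$, and its Poincar\'{e} series is
$$\frac{1-t_1^\kappa t_2^\kappa}{(1-t_1t_2)(1-t_1^\kappa)(1-t_2^\kappa)}.$$
By Proposition~\ref{faces}(b), the sum (\ref{ridge}) can be read off from this series. If $\kappa\ne h$, there
is no factor of height $h$, and the sum is zero. If $\kappa=h$, then $\lambda'\ge\lambda$ on all elements of $M$
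of height less than $h$, and hence on $C_B$. So $\lambda'(d)\ge h$, and the contributions of $(h,0)$ and
$(h,h)$ cancel. This proves (\ref{ridge}).

Let $K_i'=\{m\in K_i \,|\, \lambda'(m)\le\lambda'(d)\}$. Every $u$ with $\varepsilon_u\in N(K_i')$ satisfies
$\lambda'(u)\le\lambda'(d)$. So $U_i\cup K_i$ contributes at least $|N(K_i')|-\rho(K_i')$ to (\ref{ridge}). By
(\ref{block}) this number is nonnegative, and it is positive unless $K_i'$ is empty or equal to $K_i$. Since
$d\in K_1'$, we must have $K_1'=K_1$. Thus $\lambda'(d-m)\ge0$ for all $m\in U_1\cup K_1$.

This holds for every facet $R$ of $F$, and $\lambda(d-m)=0$. Hence $d-m\in F\cap\Lambda\subset M$ for all
$m\in U_1\cup K_1$. For $i\ne1$, no element of $U_i$ is $\le d$, and therefore no element of $K_i$ is.
Consequently
\begin{equation} \label{coeff}
\sum_{\lambda(m)=h,\ m\le d}e(m)=|U_1|-\rho(K_1)=0.
\end{equation}
Now let $p'$ be the product of the factors of (\ref{exp}) of height less than $h$. It agrees with $p_M$ in
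height $0$. It is supported on the semigroup generated by $B$, which does not contain $d$ because
$0\notin N(d)$. Up to terms of height at least $2h$ we have
$$p_M=p'\cdot\Bigl(1+\sum_{\lambda(m)=h}e(m)t^m\Bigr).$$
So the coefficient of $t^d$ in $p_M$ is the sum (\ref{coeff}). But this coefficient is $1$. The claim follows.

(c) The elements of $U$ are extremal and hence do not lie in $C_B$. By (b), an element with $e(m)\ne0$ lies in
$C_B$ if and only if its height is less than $h$. For a ray $\ell\subset C_B$ put
$c_\ell=\sum_{m\in\ell}\rho(m)$. Then $c_\ell\ge0$ by Proposition~\ref{faces}(a). By
Proposition~\ref{faces}(b) for $G=C$ and by (\ref{heights}),
$$|B|-\sum_\ell c_\ell=\sum_{\lambda(m)<h}e(m)=r.$$

For each $\ell$ with $c_\ell>0$ choose a lattice point $n_\ell\ne0$ on $\ell$ which lies in the semigroup
generated by $J$, for every $J\subset B$ with $\ell\subset C_J$. Any sufficiently divisible point will do.
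Take $c_\ell$ general polynomials of degree $n_\ell$ in the variables $x_a$, $a\in B$, and let
$Z\subset\CC^B$ be the common zero set of all these polynomials. It contains the origin, so $\dim Z\ge r$.

Let $Z_J$ be the set of points of $Z$ whose nonzero coordinates are exactly those indexed by $J$. The linear
systems belonging to the rays $\ell\subset C_J$ have no base points on $(\CC^\ast)^J$. Therefore
\begin{equation} \label{dim}
\dim Z_J\le|J|-\sum_{\ell\subset C_J}c_\ell\le\sum_{m\in C_J}e(m)\qquad\mbox{if }Z_J\ne\emptyset.
\end{equation}
If $C_J$ is a face of $C$, it is a proper face, and the right-hand side equals $\dim C_J<r$. So there is a set
$J$ such that $Z_J\ne\emptyset$ and $C_J$ is not a face of $C$. Choose a minimal one.

The torus ${\rm Hom}(\Lambda,\CC^\ast)$ acts on $Z$. An orbit in $Z_J$ has dimension $\dim C_J$, and its closure
meets $Z_{J\cap G}$ for every face $G$ of $C_J$. By minimality, all proper faces of $C_J$ are faces of $C$. It
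follows that $C\cap\RR C_J=C_J$. Otherwise a segment in $C$ starting in the relative interior of $C_J$ would
leave $C_J$ through a proper face, and this face of $C$ would have to contain the whole segment.

Let $G$ be a facet of $C_J$. Then $C_J$ is the full preimage in $C$ of a ray of the cone of $M/G$. This ray is
not extremal, because $C_J$ is not a face. Applying Proposition~\ref{faces}(b) to $M$ and
Proposition~\ref{faces}(a) to $M/G$, we get
$$\sum_{m\in C_J}e(m)\le\dim G<\dim C_J\le\dim Z_J.$$
This contradicts (\ref{dim}). \qed

\noindent{\em Proof of Theorem~\ref{main} for normal $X$.} We use induction on $r$. For $r\le1$ the variety $X$ is
smooth. For $r\ge2$ choose $u$ by Proposition~\ref{exists}. The semigroup $M/u$ is normal of rank $r-1$, and it
is cyclotomic by Proposition~\ref{faces}(b). By induction, $\CC[M/u]$ is a complete intersection. By
Proposition~\ref{good}, so is $X$. \qed

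\section{Normality and $\CC^\ast$-actions} \label{general}

We no longer assume that $M$ is normal. The following proposition finishes the proof of Theorem~\ref{main}.
It uses the functional equation of the Poincar\'{e} series in the manner of \cite[\S4]{St78}, but without a
Cohen--Macaulay hypothesis.

\begin{proposition} \label{normal}
If $X$ is nonsingular in codimension one and $p_M$ is cyclotomic, then $X$ is normal.
\end{proposition}

\noindent{\em Proof.} Put $\tilde M=C\cap\Lambda$ and $q=p_{\tilde M}-p_M$. The graded $A$-module
$\CC[\tilde M]/A$ is supported in codimension at least two. A filtration by graded prime quotients gives
$$q=\sum_jt^{m_j}p_{M\cap G_j},$$
where $m_j\in\tilde M$ and the $G_j$ are faces of dimension at most $r-2$.

Fix a weight $\xi$. For a proper face $G$ choose a primitive linear form $\lambda_G$ which is nonnegative on $C$
and vanishes there exactly on $G$. For a rational function $p$ substitute $t^m=y^{\lambda_G(m)}z^{\xi(m)}$ and put
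$$[p]_G(y)=\lim_{z\to1}(1-z)^{\dim G}p.$$
Let $G'$ be any face. Decomposing the set of standard monomials for a term order, one writes $p_{M\cap G'}$ as a
finite sum of terms $t^m/\prod_i(1-t^{a_i})$ with $a_i\in M\cap G'$. In each term the $a_i$ are linearly
independent, since all coefficients of the series are at most $1$. So its pole along $z=1$ has order at most
$\dim(G\cap G')$. Thus $[p_{M\cap G'}]_G$ exists, and it vanishes unless $G\subset G'$. For $G'=G$ it is a
positive constant. The same remarks apply to $\tilde M$.

The order of the pole of $p_\xi$ at $1$ is $\sum_me(m)=r$. With $\gamma=\sum_me(m)m$, formula (\ref{exp}) gives
\begin{equation} \label{funct}
p_M(t^{-1})=(-1)^rt^\gamma p_M(t).
\end{equation}
Let $F$ be a facet. The lattice points of $C$ of a fixed height over $F$ lie between two translates of
$F\cap\Lambda$. Hence $[p_M]_F=[p_{\tilde M}]_F=c/(1-y)$ with $c>0$. Now (\ref{funct}) implies
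$\lambda_F(\gamma)=1$. As this holds for all facets, $\gamma+\tilde M$ is the set of interior lattice points of
$C$. By Stanley's reciprocity theorem \cite{St74}, the generating function of this set is
$(-1)^rp_{\tilde M}(t^{-1})$. So $p_{\tilde M}$, and hence $q$, also satisfies (\ref{funct}).

Suppose that $q\ne0$, and let $G$ be one of the $G_j$ of largest dimension. Then $g=[q]_G$ is a nonzero
polynomial in $y$, and $g(y^{-1})=\pm y^{\lambda_G(\gamma)}g(y)$. This is impossible, since
$\lambda_G(\gamma)>0$. \qed

For a nonzero Laurent polynomial $K\in\ZZ[\Lambda]$ let ${\rm m}(K)\ge0$ be its logarithmic Mahler measure, that
is, the mean value of $\log|K|$ on the compact torus. Let $K_\xi(s)$ be obtained from $K$ by the substitution
$t^m=s^{\xi(m)}$. We use two known results. By D.~W.~Boyd \cite{Bo}, ${\rm m}(K)=0$ only if $K$ is, up to a sign
and a monomial, a product of cyclotomic polynomials evaluated at monomials. By W.~M.~Lawton \cite{La},
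${\rm m}(K_\xi)$ tends to ${\rm m}(K)$ when the length of a shortest nonzero vector of $\ker\xi$ tends to infinity.

\addvspace{3mm}

\noindent{\em Proof of Theorem~\ref{weights}.} The function $K=p_M\prod_{a\in\cG}(1-t^a)$ is a polynomial
supported on $M$ with constant term $1$. Suppose that ${\rm m}(K)=0$. Then
$p_M=\pm t^w\prod_v(1-t^v)^{\chi_v}$ with finitely many $v\in\Lambda\setminus\{0\}$. Choose a weight which
vanishes on none of them. Replacing $v$ by $-v$ where necessary, we may assume that it is positive on all of
them. Expanding with respect to this weight, we find that the factor $\pm t^w$ is $1$ and that $\chi_v=-e(v)$,
by the uniqueness of the exponents. So $p_M$ is cyclotomic, contrary to Theorem~\ref{main}.

Hence ${\rm m}(K)>0$. Let $V$ be the set of nonzero lattice vectors in a sufficiently large ball. If the weight
$\xi$ vanishes at no element of $V$, then ${\rm m}(K_\xi)>0$. Since $K_\xi(0)=1$, Jensen's formula shows that
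$K_\xi$ has a zero in the open unit disc. This is a zero of $p_\xi$ and therefore of $\phi_\xi$. \qed

\noindent{\em Proof of Theorem~\ref{zeros}.} If (a) holds, then $p_M$ and $1/p_M$ are finite products of factors
$(1-t^m)^{\pm1}$. This gives (b) and (d). If (b) holds, then the series $1/p_M$ converges in the domain
of (c), and so (c) holds. By Theorem~\ref{weights}, each of (c) and (d) implies (a). \qed

\noindent{\bf Example 1} Let $\Gamma\subset GL(r,\CC)$ be a finite group of diagonal matrices
$g={\rm diag}(g_1,\ldots,g_r)$. Then $\CC^r/\Gamma$ is a normal toric variety, and its Poincar\'{e} series is the
Molien series
$$\frac{1}{|\Gamma|}\sum_{g\in\Gamma}\frac{1}{(1-g_1t_1)\cdots(1-g_rt_r)}.$$
By Theorem~\ref{zeros}, this sum has a zero in the open unit polydisc unless the ring of invariants is a
complete intersection. The groups with the latter property were determined by K.-i.~Watanabe \cite{Wa}. For
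$r=2$ the singular quotients which occur are the Kleinian singularities $A_l$.

\addvspace{3mm}

\noindent{\bf Example 2} Let $M$ be the semigroup of $2\times3$-matrices of nonnegative integers with weakly
decreasing rows and columns. It is normal of rank $6$. Its generators are the nine nonempty Young diagrams in
the $2\times3$ rectangle, so $X$ has codimension $3$. The upper left entry defines a grading in which all
generators have degree $1$. The five incomparable pairs of diagrams give five linearly independent quadrics
in $I$. Hence $X$ is not a complete intersection. Let $\xi$ be the sum of all entries. By MacMahon's formula
\cite[Theorem~7.20.1]{EC2},
$$p_\xi(s)=\frac{1}{(1-s)(1-s^2)^2(1-s^3)^2(1-s^4)},$$
and so $\phi_\xi=1$. Thus the exceptional set $V$ in Theorem~\ref{weights} cannot be omitted.

\begin{thebibliography}{99}

\bibitem{BFHH} S.~Benvenuti, B.~Feng, A.~Hanany, Y.-H.~He: Counting BPS operators in gauge theories: quivers,
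syzygies and plethystics. J. High Energy Phys. {\bf 11} (2007), 050.

\bibitem{BD} A.~Borz\`{\i}, A.~D'Al\`{\i}: Graded algebras with cyclotomic Hilbert series. J. Pure Appl.
Algebra {\bf 225} (2021); arXiv:2005.09708.

\bibitem{Bo} D.~W.~Boyd: Kronecker's theorem and Lehmer's problem for polynomials in several variables.
J. Number Theory {\bf 13} (1981), 116--121.

\bibitem{BH} W.~Bruns, J.~Herzog: Semigroup rings and simplicial complexes. J. Pure Appl. Algebra {\bf 122}
(1997), 185--208.

\bibitem{CGM} E.-A.~Ciolan, P.~A.~Garc\'{\i}a-S\'{a}nchez, P.~Moree: Cyclotomic numerical semigroups. SIAM J.
Discrete Math. {\bf 30} (2016), 650--668.

\bibitem{Eb} W.~Ebeling: Poincar\'{e} series and monodromy of a two-dimensional quasihomogeneous hypersurface
singularity. Manuscripta Math. {\bf 107} (2002), 271--282.

\bibitem{EG} W.~Ebeling, S.~M.~Gusein-Zade: Monodromies and Poincar\'{e} series of quasihomogeneous complete
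intersections. Abh. Math. Sem. Univ. Hamburg {\bf 74} (2004), 175--179.

\bibitem{Fu} W.~Fulton: Intersection Theory. Second edition, Springer, Berlin, 1998.

\bibitem{Gu} T.~H.~Gulliksen: On the deviations of a local ring. Math. Scand. {\bf 47} (1980), 5--20.

\bibitem{GDC} S.~M.~Gusein-Zade, F.~Delgado, A.~Campillo: On the monodromy of a plane curve singularity and the
Poincar\'{e} series of its ring of functions. Funct. Anal. Appl. {\bf 33} (1999), 56--57.

\bibitem{La} W.~M.~Lawton: A problem of Boyd concerning geometric means of polynomials. J. Number Theory
{\bf 16} (1983), 356--362.

\bibitem{Le} A.~Lemahieu: Poincar\'{e} series of a toric variety. J. Algebra {\bf 315} (2007), 683--697.

\bibitem{Na} H.~Nakajima: Affine torus embeddings which are complete intersections. T\^{o}hoku Math. J.
{\bf 38} (1986), 85--98.

\bibitem{Ni} N.~Niederdrenk: Cyclotomic numerical semigroups of embedding dimension four are complete
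intersections. Preprint, arXiv:2612.07434.

\bibitem{Ra} R.~Rado: A theorem on independence relations. Quart. J. Math. Oxford {\bf 13} (1942), 83--89.

\bibitem{St74} R.~P.~Stanley: Combinatorial reciprocity theorems. Adv. Math. {\bf 14} (1974), 194--253.

\bibitem{St78} R.~P.~Stanley: Hilbert functions of graded algebras. Adv. Math. {\bf 28} (1978), 57--83.

\bibitem{EC2} R.~P.~Stanley: Enumerative Combinatorics, Vol.~2. Cambridge University Press, Cambridge, 1999.

\bibitem{Wa} K.-i.~Watanabe: Invariant subrings which are complete intersections, I. Nagoya Math. J. {\bf 77}
(1980), 89--98.

\bibitem{Xi} Y.~Xing: Cyclotomic numerical semigroups with four minimal generators. Preprint,
arXiv:2611.41226.

\end{thebibliography}

\end{document}
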